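\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{\bf Sharp stability threshold for 3D Boussinesq equations with rotation near the Eady flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
In a rotating stratified fluid, a horizontal buoyancy gradient is balanced by a vertical shear. The basic example is the Eady flow. We study its stability at small viscosity $\nu$ on $\T\times\R^2$, with Coriolis parameter $f$ and Richardson number $N^2$. If $N^2>\frac43+\frac{f^2}4$, smooth integrable perturbations of size $\nu^\gamma$, $\gamma>\frac12$, remain of that size in Sobolev norms in the sheared frame, and converge to zero. The exponent is sharp. For every $N^2>1$ and $\gamma<\frac12$, a parametric resonance drives high Sobolev norms from size $\nu^\gamma$ to size one, even if the data are small with any prescribed number of additional derivatives. The stability proof combines an energy built from wave action and potential vorticity with a $p$-variation estimate for the zero modes.

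\tableofcontents

\section{Introduction}

We consider the rotating Boussinesq equations
\begin{equation}\label{B}
\begin{cases}
\p_tV+V\cdot\nabla V-\nu\Delta V+\nabla P+f\mathrm e_3\times V=B\mathrm e_3,\qquad \nabla\cdot V=0,\\
\p_tB+V\cdot\nabla B-\nu\Delta B=0,
\end{cases}
\end{equation}
for $(x,y,z)\in\T\times\R^2$, where $\T=\R/2\pi\mathbb Z$. The unknowns are the velocity $V$, the pressure $P$ and the buoyancy $B$. The Coriolis parameter $f>0$ is fixed, and the viscosity and the diffusivity both equal $\nu=\mathbf{Re}^{-1}$. The Eady flow \cite{Ea} is the steady state
\begin{equation}\label{eady}
V_s=(z,0,0),\qquad B_s=N^2z-fy,\qquad P_s=\tfrac12N^2z^2-fyz.
\end{equation}
Its Richardson number is $N^2$. It is linearly unstable for $N^2<1$ (symmetric instability, see \cite{St}), so we assume $N>1$ and put $\sigma=\sqrt{N^2-1}$.

Let $U=(u,v,w)=V-V_s$, $b=B-B_s$, $p=P-P_s$ and $\theta=(b-u)/\sigma$. With $\mathcal D=\p_t+z\p_x+U\cdot\nabla-\nu\Delta$, the perturbation $X=(u,v,w,\theta)$ solves
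\begin{equation}\label{P}
\begin{cases}
\mathcal Du+w-fv+\p_xp=0,\\
\mathcal Dv+fu+\p_yp=0,\\
\mathcal Dw-u-\sigma\theta+\p_zp=0,\\
\mathcal D\theta+\sigma w-\sigma^{-1}\p_xp=0,\\
\nabla\cdot U=0,\qquad X|_{t=0}=X_{\rm in}.
\end{cases}
\end{equation}
Initial data are always real, with divergence-free velocity.

\subsection{Background and motivation}

We denote by $F_0$ the average of $F$ in $x$ (the zero modes), and set $F_{\neq}=F-F_0$.

\subsubsection{Known results for the Couette flow}

The threshold problem \cite{BGM} asks for the smallest $\gamma$ such that all perturbations of size $\nu^\gamma$ are stable. For the 3D Navier--Stokes equations near the Couette flow, Bedrossian, Germain and Masmoudi \cite{BGM} proved $\gamma\le\frac32$ in Sobolev spaces, and Wei and Zhang \cite{WZ} proved $\gamma\le1$.

Dispersion lowers these bounds. On $\T\times\R\times\T$, Coti Zelati, Del Zotto and Widmayer obtained $\frac{11}{12}$ with stratification \cite{CDW1} and $\frac89$ with rotation \cite{CDW2}. Li, Sun, Wang, Wei and Zhang \cite{LSWWZ} improved the latter to $\frac56$, and reached $\frac23+$ on $\T\times\R^2$. Chen and Zhang \cite{CZ} obtained $\frac23+$ with stratification on $\T\times\R^2$. For the horizontal shear $(y,0,0)$ with both rotation and vertical stratification, Huang, Luo, Sun and Xu \cite{HLSX} proved $\frac{14}{15}$, later improved with Wu to $\frac23+$ \cite{HLSWX}. All of these are upper bounds, and none of the background states has a horizontal buoyancy gradient.

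\subsubsection{The baroclinic problem}

Between rigid lids the Eady flow is subject to baroclinic instability \cite{Ea}; see \cite{MW} for a nonlinear result. Without lids, the linearized problem has been studied in the geophysical literature \cite{LPV,PCGS}. The nonzero modes approach inertial oscillations of frequency $f$, and potential vorticity causes transient growth. We know of no earlier nonlinear stability theorem for \eqref{eady} at high Reynolds number.

A zero mode with frequency $(l,m)$ in $(y,z)$ consists of a stationary part and two waves of frequencies $\pm\omega$, where
\begin{equation}\label{omega}
\omega^2=\frac{(l+fm)^2+\sigma^2l^2}{l^2+m^2}=\frac{N^2l^2+2flm+f^2m^2}{l^2+m^2}.
\end{equation}
The minimum $\omega_{\min}$ is positive, and
\begin{equation}\label{Ri}
2\omega_{\min}>f\quad\Longleftrightarrow\quad N^2>\frac43+\frac{f^2}4 .
\end{equation}
This condition excludes the subharmonic instability of weak inertial shear studied by Thomas and Taylor \cite{TT}; see also \cite{HT}. It holds in the usual mid-latitude regime $N\gg1$, $N\gg f$. It does not exclude resonant triads.

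\subsection{Summary of main results}

From now on $X$ denotes the profile $X(t,x+tz,y,z)$, and similarly for the other unknowns. Thus in \eqref{P} the derivative $\p_z$ becomes $\p_z^L=\p_z-t\p_x$, and $\mathcal D=\p_t+U\cdot\nabla_L-\nu\Delta_L$. All norms are taken in this frame. We begin with a quantitative form of the linear picture.

\begin{thm}[Linear stability]\label{T1}
Let $N>1$ and $s\ge2$. Solutions of the linearization of \eqref{P} satisfy $\|X_0(t)\|_{H^s}\le\|X_{\rm in}\|_{H^s}$ and
\[
\|X_{\neq}(t)\|_{H^s}+\la t\ra\|(w,\theta)_{\neq}(t)\|_{H^{s-2}}\lesssim e^{-\nu t^3/12}\|X_{\rm in}\|_{H^{s+1}}.
\]
\end{thm}

\begin{thm}[Nonlinear stability]\label{T2}
There is an absolute integer $d$ with the following property. Assume \eqref{Ri}, and let $\gamma>\frac12$ and $s\in\mathbb N$. There are $\nu_0,C>0$, depending on $f,N,\gamma,s$, such that if $0<\nu\le\nu_0$ and
\[
\ep:=\|X_{\rm in}\|_{W^{s+d,1}}\le\nu^\gamma,
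\]
then \eqref{P} has a unique global solution, and the following hold.

$(1)$ Global stability: $\sup_{t\ge0}\|X(t)\|_{H^s}\le C\ep$, and $\|X(t)\|_{H^s}\to0$ as $t\to\infty$.

$(2)$ Inviscid damping and enhanced dissipation:
\[
\la t\ra\|(w,\theta)_{\neq}(t)\|_{L^2}+\la\nu^{1/3}t\ra^{7}\|X_{\neq}(t)\|_{L^2}\le C\ep.
\]
If $\gamma>\frac23$, the same conclusions hold for every $N>1$.
\end{thm}

\begin{thm}[Nonlinear instability]\label{T3}
Let $N>1$, $0<\gamma<\frac12$ and $d\in\mathbb N$. For every sufficiently large integer $s$ and then every sufficiently small $\nu$, there are Schwartz data with $\|X_{\rm in}\|_{W^{s+d,1}}\le\nu^\gamma$ whose solution satisfies $\|X(t)\|_{H^s}>1$ at some time $t\le\nu^{-1/3}$.
\end{thm}

\begin{re}
$(1)$ Define the threshold $\gamma_*$ as the infimum of those $\gamma$ for which Theorem \ref{T2}$(1)$ holds for all $s$, with a loss $d$ independent of $s$. Then $\gamma_*=\frac12$ under \eqref{Ri}. In the remaining range $1<N^2\le\frac43+\frac{f^2}4$ we obtain only $\frac12\le\gamma_*\le\frac23$.

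$(2)$ The instability is an inflation of the Sobolev norm of the profile. We make no claim about the later evolution, or about the endpoint $\gamma=\frac12$.
\end{re}

\subsection{Obstacles and strategies}

\paragraph{Difficulty 1: Growing inertial shear.}
The nonzero modes carry a vertical shear of size $\ep t$ up to time $\nu^{-1/3}$. A direct energy estimate therefore needs $\ep\ll\nu^{2/3}$. The shear oscillates, but it resonates with pairs of waves whose frequencies differ by $f$.

\paragraph{Strategy 1: Wave action and potential vorticity.}
We normalize the waves by their action, that is, energy divided by frequency. A Manley--Rowe type identity, \eqref{MR} below, then makes the energy flux divisible by the resonance function. The non-oscillating component is measured by Ertel's nonlinear potential vorticity, with half a horizontal derivative removed. The cubic terms are then integrated by parts in time, as in the normal form and modified energy methods \cite{Sh,HITW}. A cubic correction was used for the zero modes of a shear flow in \cite{HLSWX}, and the linearized potential vorticity was used in \cite{Ya}.

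\paragraph{Difficulty 2: The lifetime of the zero modes.}
These modes live until time $\nu^{-1}$, which is almost $\ep^{-2}$, and one of their three components does not disperse.

\paragraph{Strategy 2: Young integration.}
We separate the two wave components from the stationary one, as in \cite{HLSX}, and measure each Fourier coefficient in a $p$-variation norm in time with $p<2$. The use of Young integrals in dispersive equations appears in \cite{CG}. The same time scale $\ep^{-2}$ occurs in the inviscid 2D result \cite{JW}.

\paragraph{Difficulty 3: Finding an instability.}
Under \eqref{Ri}, inertial shear has no parametric instability at first order in its amplitude.

\paragraph{Strategy 3: The second resonance.}
The square of a standing inertial oscillation contains an $x$-independent part of frequency $2f$. It amplifies zero modes with $\omega\approx f$ at the rate $\ep^2t^2$. Parametric instabilities of time-periodic shears are known \cite{MS,TT}. Here the shear is generated by a small smooth perturbation.

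\medskip
Section \ref{S2} contains preliminaries. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Appendix \ref{SA} contains two facts about ordinary differential equations.

\section{Preliminaries}\label{S2}

\subsection{Notation}

The Fourier variable of the profile is $\zeta=(k,l,\eta)\in\mathbb Z\times\R^2$, and integrals in $\zeta$ include the sum over $k$. We write
\[
m=\eta-kt,\qquad \xi=(k,l,m),\qquad h=|(k,l)|,\qquad \kappa=|k|/|\xi|.
\]
For $k\ne0$,
\begin{equation}\label{elem}
\int_\R\kappa^2\,dt=\pi|k|/h,\qquad \la t\ra\lesssim\la\zeta\ra|\xi|.
\end{equation}
A function of $\xi$ has \emph{order zero} if it is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree zero. Its time derivative is then $O(\kappa)$. For $F\in\mathbb C^4$, the product $\xi\cdot F$ involves the first three components of $F$. Constants may depend on the fixed parameters, but never on $\nu$ or $t$. An unlabelled norm of a function is its $L^2$ norm.

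In the sheared frame, \eqref{P} is semilinear and parabolic on bounded time intervals. It is thus locally well posed in $H^s$ for $s\ge2$, and solutions continue as long as the $H^2$ norm is bounded.

\subsection{Functional spaces}

Fix $1<p<2$, and let $[F]_{p,I}$ be the $p$-variation of a continuous function $F$ on an interval $I$. Young's inequality \cite{Yo} states that
\[
\Big[\int^{\,\cdot}F\,dE\Big]_{p,I}\lesssim\big(\sup_I|F|+[F]_{p,I}\big)[E]_{p,I}.
\]
For $\mu>0$ and $F\in C([0,\infty))$, define
\[
\|F\|_\mu=\sum_{j\ge0}\big(\sup_{I_j}|F|+[F]_{p,I_j}\big),\qquad I_j=[j/\mu,(j+1)/\mu].
\]

\begin{lem}\label{young}
We have $\|e^{-\mu t}\|_\mu\lesssim1$ and $\|\int_0^te^{-\mu(t-\tau)}F\,d\tau\|_\mu\lesssim\|F\|_{L^1}$. If $\mu\lesssim\bar\mu=\max(\mu_1,\mu_2)$ and $\Phi\in\R\setminus\{0\}$, then
\[
\Big\|\int_0^te^{-\mu(t-\tau)+i\Phi\tau}F_1F_2\,d\tau\Big\|_\mu\lesssim\bar\mu^{-1/p}|\Phi|^{1/p-1}\|F_1\|_{\mu_1}\|F_2\|_{\mu_2}.
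\]
\end{lem}

\begin{proof}
The first bound is clear. Suppose that $G$ vanishes before an interval $I$ of length $O(1/\mu)$ and is constant after it. The function
\[
\int_0^te^{-\mu(t-\tau)}dG=G(t)-\mu\int_0^te^{-\mu(t-\tau)}G\,d\tau
\]
vanishes before $I$, has supremum and $p$-variation $O([G]_{p,I})$ on $I$, and is a multiple of $e^{-\mu t}$ afterwards. Its $\|\cdot\|_\mu$ norm is therefore $O([G]_{p,I})$. Summing over intervals gives the second bound.

For the third, suppose $\bar\mu=\mu_2$ and use intervals $I$ of length $1/\mu_2$. The function $E=e^{i\Phi t}/(i\Phi)$ satisfies $[E]_{p,I}\lesssim|\Phi|^{1/p-1}|I|^{1/p}$. Also $\sup_I|F_1|+[F_1]_{p,I}\lesssim\|F_1\|_{\mu_1}$ for every $I$. Apply Young's inequality on each interval and sum.
\end{proof}

\section{The linear stability}\label{S3}

Let
\[
JX=(w-fv,\ fu,\ -u-\sigma\theta,\ \sigma w),\qquad \mathbf g=(k,l,m,-k/\sigma),\qquad \mathcal PF=F-\mathbf g\,\frac{\xi\cdot F}{|\xi|^2}.
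\]
The matrix $J$ is skew-symmetric. Put $\mathcal N=U\cdot\nabla_LX$. Differentiating $\xi\cdot\wh X=0$ gives
\begin{equation}\label{press}
-i\wh p=|\xi|^{-2}\big(k\wh w+\xi\cdot(J\wh X+\wh{\mathcal N})\big),
\end{equation}
and hence
\begin{equation}\label{F}
(\p_t+\nu|\xi|^2)\wh X=\mathcal L\wh X-\mathcal P\wh{\mathcal N},\qquad \mathcal LX=-\mathcal PJX+\frac{kw}{|\xi|^2}\,\mathbf g .
\end{equation}
The matrix $\mathcal L$ is real, even in $\xi$, and of order zero.

\subsection{Potential vorticity}

Write Ertel's potential vorticity as $(\curl V+f\mathrm e_3)\cdot\nabla B=f\sigma^2+\sigma Q$. Then
\begin{equation}\label{Q}
Q=\mathbf n(\nabla_L)\cdot X+\sigma^{-1}\curl_LU\cdot\nabla_Lb,\qquad
\mathbf n(\xi)=\Big(-\sigma l,\ \frac{N^2k}\sigma,\ \frac{fk}\sigma,\ l+fm\Big).
\end{equation}
The equations for $\curl V$ and $\nabla B$ give
\begin{equation}\label{Qeq}
\mathcal DQ=-\frac{2\nu}\sigma\sum_{i=1}^3\curl_L\p_i^LU\cdot\nabla_L\p_i^Lb .
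\end{equation}
The quadratic term in \eqref{Q}, with input frequencies $\xi_1,\xi_2$, has a symbol of size $O(|\xi_1\times\xi_2|)$.

By linearization, $q=\mathbf n\cdot\wh X$ is conserved by $\p_t\wh X=\mathcal L\wh X$. Incompressibility and the formula for $\mathbf n$ also give
\begin{equation}\label{wtheta}
|\xi||\wh w|\lesssim h|\wh X|,\qquad |\xi||\wh\theta|\lesssim h|\wh X|+|q|.
\end{equation}

\subsection{The good unknowns}

Let $\mathbb V_\xi=\{X\in\R^4:\xi\cdot X=0\}$. When $k=0$, $\mathcal P$ is the orthogonal projection onto $\mathbb V_\xi$ and $\mathcal L$ is skew-symmetric on $\mathbb V_\xi$. Its kernel is spanned by $\mathbf n$, and $|\mathbf n|=\omega|\xi|$. For $\lambda=\pm\omega$,
\begin{equation}\label{eig}
E_\lambda(\xi)=\frac1{|\xi|}\Big(\frac{l+fm}{i\lambda},\ m,\ -l,\ \frac{\sigma l}{i\lambda}\Big)
\quad\text{satisfies}\quad\mathcal LE_\lambda=i\lambda E_\lambda,\quad|E_\lambda|^2=2.
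\end{equation}

\begin{lem}\label{good}
There are a basis $r_\circ,r_+,r_-$ of $\mathbb V_\xi\otimes\mathbb C$ and real functions $\lambda_\pm$, all of order zero, with the following properties. If $\wh X=\sum_ja_jr_j$, then $a_\circ=q/|\xi|$, and $\p_t\wh X=\mathcal L\wh X$ becomes
\begin{equation}\label{diag}
\p_t(|\xi|a_\circ)=0,\qquad \p_ta_\pm=i\lambda_\pm a_\pm+O(\kappa^2)|a|.
\end{equation}
On $\{k=0\}$ we have $\lambda_\pm=\pm\omega$, $r_\circ\parallel\mathbf n$, and $r_\pm=e^{i\varphi_\pm}(\omega/2)^{1/2}E_{\pm\omega}$ with smooth unimodular factors $e^{i\varphi_\pm}$.
\end{lem}

We put $\lambda_\circ=0$, and write $\ell_j(\xi)F$ for the $j$-th coordinate of $\mathcal PF$ in this basis.

\begin{proof}
The vectors $(\xi,0)$ and $\mathbf n$ are independent. Indeed, if they were parallel, their first two components would give $\sigma^2l^2+N^2k^2=0$, and the last would then give $m=0$. Write the orthogonal projection of $\mathbf n$ onto $\mathbb V_\xi$ as $\omega|\xi|e_0$, with $|e_0|=1$. This extends $\omega$ to a positive function of order zero.

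The plane $\mathbb W_\xi=\{X\in\mathbb V_\xi:\mathbf n\cdot X=0\}$ is oriented by $(\xi,0)\wedge\mathbf n$, which is even in $\xi$. This bundle over $S^2$ is thus pulled back from an oriented bundle over $\mathbb{RP}^2$. Its Euler class is torsion, hence zero, and it has a smooth orthonormal frame $e_1,e_2$.

Let $\dot c=\mathsf Ac$ be the system for the coordinates $c_i=X\cdot e_i$. For real $X\in\mathbb V_\xi$,
\[
\frac12\frac d{dt}|X|^2=-\frac{k\theta}{\sigma|\xi|^2}(kw+\xi\cdot JX).
\]
This quadratic form vanishes when $\theta=0$, and its $\theta^2$ coefficient is $km/|\xi|^2$. Therefore $\operatorname{tr}\mathsf A=-\p_t\log|\xi|$. Since $q=\omega|\xi|c_0$ is conserved, the first row of $\mathsf A$ is $(-\p_t\log(\omega|\xi|),0,0)$. The lower $2\times2$ block thus has trace $\p_t\log\omega$, and it becomes traceless in the variables $\omega^{-1/2}(c_1,c_2)$.

In the variables $a_\pm=(c_1\pm ic_2)/\sqrt{2\omega}$, a real traceless block has imaginary diagonal entries, which we call $i\lambda_\pm$. Orient the frame so that $\lambda_\pm=\pm\omega$ on $\{k=0\}$. The off-diagonal entries $\mathsf A_{\pm j}$ of the new system vanish on $\{k=0\}$, so they are $O(\kappa)$. Replace $a_\pm$ by
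\[
a_\pm+\phi(\kappa)\sum_{j\ne\pm}\frac{\mathsf A_{\pm j}}{i(\lambda_\pm-\lambda_j)}\,a_j,
\]
where the sum runs over the other two indices and $\phi$ is a cutoff with small support, equal to one near zero. This change is invertible. It cancels the off-diagonal entries up to $O(\kappa^2)$, and the time derivatives of its coefficients are $O(\kappa^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $k=0$ use skew-symmetry. Let $k\neq0$. If $|\xi|$ is decreasing at a time $\tau\geq0$, then $|\xi(\tau)|\le|\zeta|$. Hence $|\xi(\tau)|/|\xi(t)|\le|\zeta|$ for $t\ge\tau\ge0$. By \eqref{diag}, \eqref{elem} and Gronwall's inequality,
\begin{equation}\label{prop}
|\wh X(t)|\lesssim\la\zeta\ra e^{-\nu\int_\tau^t|\xi|^2}|\wh X(\tau)|.
\end{equation}
Now use $\int_0^t|\xi|^2\ge t^3/12$, \eqref{wtheta}, \eqref{elem} and $(\p_t+\nu|\xi|^2)q=0$.
\end{proof}

\section{The nonlinear stability}\label{S4}

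\subsection{The bootstrap argument}

Let $r$ be a large absolute integer, fixed in Section \ref{S42}. Set
\[
S=s+r+3,\qquad n=S+26,\qquad d=r+32,\qquad T=\nu^{-1/3}|\log\nu|,\qquad\delta=\ep T^{3/2}.
\]
Then $\|X_{\rm in}\|_{H^{n+1}}+\sup\la\zeta\ra^S|\wh X_{\rm in}|\lesssim\ep$, and $\delta$ is bounded by a positive power of $\nu$. For the last assertion of Theorem \ref{T2} we use instead the larger number $\delta=\ep\nu^{-2/3}$.

\begin{pro}[Bootstrap step]\label{boot}
There is $C_0$ such that the following holds for small $\nu$. If on $[0,t_*]$
\begin{align}
\|X(t)\|_{H^{S+1}}+\|Q(t)\|_{H^r}&\le2C_0\ep\qquad(t\le T),\label{b1}\\
\|X_0(t)\|_{H^{S-2}}+t^7\|X_{\neq}(t)\|_{H^{S+1}}&\le2C_0\ep\qquad(t>T),\label{b2}
\end{align}
then the same bounds hold with $C_0$ in place of $2C_0$. The improved form of \eqref{b2} also holds at $t=T$ if $T\le t_*$.
\end{pro}

We assume \eqref{b1}--\eqref{b2} throughout this section. Constants in the bounds on nonlinear terms may depend on $C_0$. This is harmless, since they are always multiplied by a positive power of $\nu$. Define
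\[
G=\la\xi\ra+T\one_{t\le T},\qquad \varrho=\la t\ra^{-1}+\nu^{1/4}+\nu^{1/2}T\one_{t\le T},\qquad D=\varrho+\kappa+\nu^{1/2}|\xi|.
\]
Since $\ep\le\delta\nu^{1/2}$, we have $\ep G\lesssim\delta D$ and $\ep\le\delta\varrho^2$. The inertial oscillations are described by $P_\pm=\frac12(v\pm iu)_{\neq}$, so that
\begin{equation}\label{Ppm}
X_{\neq}=\sum_\pm P_\pm\,(\mp i,1,0,0)+(0,0,w,\theta)_{\neq},\qquad P_-=\overline{P_+}.
\end{equation}

\begin{lem}\label{low}
The following bounds hold in $H^{r-8}$.

$(1)$ For $k=0$: $X,Q=O(\ep)$ and $(\p_t-i\lambda_j)a_j=O(\ep\varrho)$.

$(2)$ For $k\ne0$ and $t\le T$: $X,Q=O(\ep)$, $w,\theta=O(\ep\la t\ra^{-1})$, and $(\p_t\mp if)P_\pm,\ \p_tQ=O(\ep\varrho)$.

$(3)$ For $k\ne0$ and $t>T$: $X,Q=O(\ep t^{-5})$.
\end{lem}

\begin{proof}
The bounds on $X$ and $Q$ follow from \eqref{b1}, \eqref{b2}, \eqref{Q} and $|\xi_1\times\xi_2|\lesssim\la t\ra\la\zeta_1\ra\la\zeta_2\ra$. Since $\mathcal N$ is a divergence, $\mathcal N_0=O(\ep^2)$, and (1) follows.

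For $t\le T$, both $\mathcal N$ and the quadratic part of $Q$ are $O(\ep^2\la t\ra)=O(\ep)$. By \eqref{wtheta}, \eqref{press} and \eqref{elem}, the nonzero modes of $w,\theta,\p_xp,\p_yp$ are $O(\ep\la t\ra^{-1})$. The remaining terms in $(\p_t\mp if)P_\pm$ and $\p_tQ$ are $O(\ep^2T+\nu T^2\ep)=O(\ep\varrho)$.
\end{proof}

\subsection{Energy estimates on wave action and potential vorticity}\label{S42}

With a large constant $C_*$, define
\[
A=\la\zeta\ra^ne^{-C_*\int_0^t\kappa^2},\qquad\rho=\la h\ra^{-1/2}+\one_{k=0}|\xi|^{-1},\qquad Z_\pm=Aa_\pm,\qquad Z_\circ=A\rho\wh Q.
\]
The time-dependent factor is a ghost weight as in \cite{BGM}. Note that $A\approx\la\zeta\ra^n$ and $1\lesssim\rho|\xi|\lesssim\la\xi\ra$.

\begin{pro}\label{energy}
On $[0,t_*]$ we have $\|X\|_{H^n}+\|Q\|_{H^{n-1}}\lesssim\|Z\|$ and
\begin{equation}\label{en}
\|Z(t)\|^2\lesssim\ep^2+\nu^{1/2}\int_0^t\big\|\one_{k=0,\,|\xi|\le\nu^{-1/4}}Z\big\|^2d\tau.
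\end{equation}
\end{pro}

\begin{proof}
In each quadratic term, label the input frequencies $\zeta_1,\zeta'$ so that $\zeta=\zeta_1+\zeta'$ and $|\zeta_1|\le|\zeta'|$. We call the two factors \emph{low} and \emph{high}. A prime denotes evaluation at $\zeta'$. The notation $\lesssim_1$ allows an additional factor $\la\zeta_1\ra^{C}$ with an absolute exponent. We fix $r$ so large that Lemma \ref{low} bounds the low factors in $L^1_{\zeta_1}$ with all these weights.

\medskip\noindent\emph{Step 1. Reduction to trilinear forms.}
By \eqref{Q},
\[
Aa_\circ=-i(\rho|\xi|)^{-1}Z_\circ+Aa^\flat,
\]
where $a^\flat$ is quadratic in $X$, with symbol $O(|\xi_1\times\xi|/|\xi|)=O(|\xi_1|)$. By Lemma \ref{low}, the low factor multiplied by $|\xi_1|$, or by $\nu^{1/2}|\xi_1|^2$, is $O(\delta\varrho)$. Since $D\lesssim1+\nu^{1/2}|\xi'|+\nu^{1/2}|\xi_1|$,
\begin{equation}\label{flat}
\|Aa^\flat\|\lesssim\delta\varrho\|A\wh X\|,\qquad\|DAa^\flat\|\lesssim\delta\|DA\wh X\|.
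\end{equation}
This proves the first assertion, as well as $\|DA\wh X\|\lesssim\|DZ\|$. The first bound in \eqref{flat} holds with any nonnegative Sobolev index, so $\|Z(0)\|\lesssim\|X_{\rm in}\|_{H^{n+1}}\lesssim\ep$.

By \eqref{F}, \eqref{Qeq} and \eqref{diag}, if $C_*$ is large then
\begin{equation}\label{en0}
\frac12\frac d{dt}\|Z\|^2+\nu\||\xi|Z\|^2+\|\kappa Z\|^2\le C\delta\|DZ\|^2+\sum\mathcal T[Wc].
\end{equation}
The sum is finite, and
\[
\mathcal T[c]=\operatorname{Re}\iint c(t,\zeta,\zeta')\,\overline{Z_j(\zeta)}\,F(\zeta_1)\,Z_{j'}(\zeta')\,d\zeta d\zeta',\qquad W=\one_{|\zeta_1|\le|\zeta'|}\frac A{A'} ,
\]
where $F$ is a low factor. By \eqref{elem},
\begin{equation}\label{W}
|W|\lesssim1,\qquad|\p_tW|\lesssim\kappa^2+\kappa'^2,\qquad|W-1|\lesssim_1\la k\ra/\la h\ra .
\end{equation}
(Where the indicator vanishes, $\la h\ra\lesssim\la\zeta_1\ra$.)

Call a term \emph{negligible} if it is $O(\delta\|DZ\|^2)$. When $t>T$ and $k_1\ne0$, all symbols are $\lesssim_1t^2\la\xi\ra\la\xi'\ra$. These terms are negligible by Lemma \ref{low}(3) and $t^{-3}\le\nu$. In all other cases $G\lesssim_1G'\lesssim_1G$, and the symbols in the equations for $a_\pm$ are $\lesssim_1G$. Terms with high factor $a^\flat$ are therefore negligible by \eqref{flat}, as was used in \eqref{en0}.

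\medskip\noindent\emph{Step 2. Two rules.}
By the convolution inequality, $\mathcal T[c]$ is negligible if $\ep|c|\lesssim_1\delta DD'$. This holds if
\begin{equation}\label{neg}
|c|\lesssim_11+G(D+D'),\qquad\text{or if }\ t\le T\ \text{ and }\ |c|\lesssim_1\nu T^{3/2}G^2.
\end{equation}
The second case includes $|c|\lesssim_1G^{1/2}$, because $G\ge T$ and $\nu T^3\ge1$. Every symbol met below is either $\lesssim_1G$ or satisfies \eqref{neg}. Since $D\lesssim1$ where $\nu|\xi|^2\le1$, the equations give
\begin{equation}\label{dZ}
\|\one_{\nu|\xi|^2\le1}(\p_t-i\lambda_j)Z_j\|\lesssim\|DZ\|.
\end{equation}

Call $c$ \emph{admissible} if $|c|\lesssim_1G$ and $|\p_tc|\lesssim_1G(\kappa+\kappa')$. Suppose that $F=O(\ep)$ and $(\p_t-i\lambda_1)F=O(\ep\varrho)$, where $\lambda_1$ is real and independent of time. Put
\[
\Phi=\lambda_j(\xi)-\lambda_{j'}(\xi')-\lambda_1.
\]
For admissible $c$ we claim that, on each of $[0,T]$ and $(T,t_*]$,
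\begin{equation}\label{nf}
\mathcal T[\Phi c]=\frac d{dt}\mathcal C+O(\delta\|DZ\|^2),\qquad|\mathcal C|\lesssim\delta\|Z\|^2.
\end{equation}
By \eqref{neg}, we may cut $c$ off smoothly to $\nu|\xi|^2,\nu|\xi'|^2\le1$. Then $\ep|c|\lesssim_1\delta\min(1,D,D')$. Take $\mathcal C=\mathcal T[ic]$. Its derivative is $\mathcal T[\Phi c]$ plus terms containing $\p_tc$, $(\p_t-i\lambda_1)F$ or $(\p_t-i\lambda)Z$. These are negligible by \eqref{neg} and \eqref{dZ}, which proves \eqref{nf}.

If $c$ is admissible and $|\Phi|\gtrsim1$ on its support, then $c/\Phi$ is admissible, and $\mathcal T[c]$ itself has the form \eqref{nf}. We call such a term \emph{nonresonant}.

\medskip\noindent\emph{Step 3. Two waves and an inertial oscillation.}
Let $t\le T$, $j,j'\in\{+,-\}$, $F=\wh P_\pm$, $\lambda_1=\pm f$ and $E=(f/(i\lambda_1),1,0,0)$. The two ways of placing the low factor in $U\cdot\nabla_LX$ give the admissible symbol
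\begin{equation}\label{c}
c=-i\,\ell_j(\xi)\big[(\xi'\cdot E)\,r_{j'}(\xi')+(\xi_1\cdot r_{j'}(\xi'))\,E\big].
\end{equation}
If $\delta=\ep\nu^{-2/3}$, this term is negligible, since $G\le G^2/T\lesssim_1\nu^{-2/3}DD'$. Otherwise we use \eqref{Ri}, which is needed only in this step.

By \eqref{neg} we may insert a smooth cutoff, symmetric in $\zeta$ and $\zeta'$, to the region where $\la\zeta_1\ra(\kappa+\kappa')$ is small. If $j'=-j$, then $|\Phi|\ge2\omega_{\min}-f-C(\kappa+\kappa')$, and the term is nonresonant.

Let $j'=j$. Since $k_1\neq0$, at most one of $k,k'$ vanishes. Put $\bar l=l$ if $k=0$, $\bar l=l'$ if $k'=0$, and $\bar l=(l+l')/2$ otherwise. Let
\[
\bar\xi=(0,\bar l,m),\qquad\bar\xi'=(0,\bar l,m'),\qquad\lambda=j\omega(\bar\xi),\qquad\lambda'=j\omega(\bar\xi').
\]
Then $|\bar\xi-\xi|\lesssim\la\zeta_1\ra\kappa|\xi|$, and similarly for $\bar\xi'$. Replacing $(\xi,\xi',\xi_1)$ in \eqref{c} by $(\bar\xi,\bar\xi',\bar\xi-\bar\xi')$ makes an error $\lesssim_11+G(\kappa+\kappa')$, which is negligible. Call the new symbol $\tilde c$, and set
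\[
H=(\bar l+fm)(\bar l+fm')+\sigma^2\bar l^2,\qquad I=mm'+\bar l^2.
\]
From \eqref{eig} and Lemma \ref{good},
\[
\tilde c=-\frac{i\bar l\,e^{i(\varphi'-\varphi)}}{2|\bar\xi||\bar\xi'|}\Big(\frac{\lambda'}{\lambda}\Big)^{1/2}\mathcal B,
\]
where
\[
\mathcal B=\frac H{\lambda\lambda'}+I-(m-m')\Big(\frac{f(\bar l+fm)}{\lambda\lambda_1}+m\Big)
=\frac H{\lambda\lambda'}+2I-|\bar\xi|^2+\frac{H-\lambda^2|\bar\xi|^2}{\lambda\lambda_1}.
\]

Let $\dagger$ denote the exchange $\zeta\leftrightarrow\zeta'$, $\lambda_1\to-\lambda_1$. Since $P_-=\overline{P_+}$, the terms with low factors $P_+$ and $P_-$ combine into one form with symbol $W\tilde c+W^\dagger\overline{\tilde c^\dagger}$. Suppose $k\ne0$. We have $|\tilde c^\dagger|\lesssim_1\la h\ra(1+T/|\xi|)$, because the third component of $E_\lambda(\bar\xi)$ is $-\bar l/|\bar\xi|$. By \eqref{W},
\[
|(W-W^\dagger)\tilde c^\dagger|\lesssim_1|k|(1+T/|\xi|)\le G\kappa .
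\]
So we may replace $W^\dagger$ by $W$. If $k=0$, the same argument lets us replace $W$ by $W^\dagger$. It remains to consider
\[
\tilde c+\overline{\tilde c^\dagger}=-j\,\frac{i\bar l\,e^{i(\varphi'-\varphi)}(\lambda\lambda')^{1/2}}{2|\bar\xi||\bar\xi'|}\Big(\frac{\mathcal B}\lambda-\frac{\mathcal B^\dagger}{\lambda'}\Big).
\]

Put $\bar\Phi=\lambda-\lambda'-\lambda_1$. Substituting the second formula for $\mathcal B$ gives
\[
\lambda\lambda'\lambda_1\Big(\frac{\mathcal B}\lambda-\frac{\mathcal B^\dagger}{\lambda'}\Big)
=2H-2\lambda_1^2I+\bar\Phi\Big(\frac{(\lambda-\lambda')H}{\lambda\lambda'}-2\lambda_1I\Big)-\lambda'(\lambda+\lambda_1)|\bar\xi|^2-\lambda(\lambda'-\lambda_1)|\bar\xi'|^2.
\]
By \eqref{omega} and $\lambda_1^2=f^2$, we have $2H-2\lambda_1^2I=(\lambda^2-\lambda_1^2)|\bar\xi|^2+(\lambda'^2-\lambda_1^2)|\bar\xi'|^2$. Hence
\begin{equation}\label{MR}
\frac{\mathcal B}\lambda-\frac{\mathcal B^\dagger}{\lambda'}=\frac{\bar\Phi}{\lambda\lambda'\lambda_1}\Big[\frac{(\lambda-\lambda')H}{\lambda\lambda'}-2\lambda_1I+(\lambda+\lambda_1)|\bar\xi|^2-(\lambda'-\lambda_1)|\bar\xi'|^2\Big].
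\end{equation}
Now $|\bar l|(|\bar\xi|^2+|\bar\xi'|^2)/(|\bar\xi||\bar\xi'|)\le|\bar\xi|+|\bar\xi'|$, and a time derivative multiplies this bound by $O(\kappa+\kappa')$. Thus $\tilde c+\overline{\tilde c^\dagger}$ is $\bar\Phi$ times an admissible symbol. Since $|\Phi-\bar\Phi|\lesssim_1\kappa+\kappa'$, rules \eqref{neg} and \eqref{nf} apply.

\medskip\noindent\emph{Step 4. The other terms in the wave equations.}
If the low factor is $w_{\neq}$ or $\theta_{\neq}$, its extra decay turns the bound $G$ into $G/\la t\ra\le GD$. These terms are negligible.

Suppose the low factor is $P_\pm$ and $j'=\circ$. The third component of $r_\circ(\xi')$ is $O(\kappa')$, so \eqref{c} is $\lesssim_1\la h'\ra+T\kappa'$. It is multiplied by $(\rho'|\xi'|)^{-1}\lesssim\min(1,\la h'\ra^{1/2}/|\xi'|)$. The product is $\lesssim_1G^{1/2}+G\kappa'$, which is negligible.

Suppose the low factor is a zero mode $a_{j_1}r_{j_1}$. When the derivative falls on it, the symbol is $\lesssim_11$. The transport term has symbol
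\[
-i(\xi'\cdot r_{j_1})\,\ell_j(\xi)r_{j'}(\xi'),\qquad\text{where}\quad \ell_j(\xi)r_{j'}(\xi')=\one_{j=j'}+O(|\zeta_1|/|\xi'|).
\]
It is negligible if $j\ne j'$ or if $|\xi'|\lesssim\la\zeta_1\ra$. It is also negligible if $j_1=\circ$, since then $|\xi'\cdot r_{j_1}|\lesssim|k'|$. In the remaining case $\Phi=-\lambda_{j_1}(\xi_1)+O(|\zeta_1|/|\xi'|)$, and the term is nonresonant.

\medskip\noindent\emph{Step 5. The potential vorticity equation.}
First consider outputs with $k=0$ and $|\xi|\le1$. The transport term is a divergence, $\rho|\xi|\lesssim1$, and $\la\zeta'\ra\lesssim_11$. Its symbols are therefore $\lesssim_11$. For all other outputs $\rho\approx\la h\ra^{-1/2}\lesssim_1\rho'$, and there are two cases.

Suppose $U$ is low and $Q$ is high. The terms with $w_{\neq}$ or with the stationary zero mode are negligible as in Step 4. For $P_\pm$ and for the zero-mode waves, $\Phi=-\lambda_1$, so these terms are nonresonant.

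Suppose $Q$ is low and $U$ is high. The symbol is $\lesssim_11$ if $k_1=0$, and $\lesssim_11+T\kappa'$ if $k_1\neq0$ and $j'=\circ$. Otherwise we take $\lambda_1=0$ by Lemma \ref{low}(2). Then $\Phi=-\lambda_{j'}(\xi')$, and the term is nonresonant after a cutoff to small $\kappa'$.

Finally, the right side of \eqref{Qeq} has symbol $O(\nu\rho|\xi_1||\xi'||\xi_1\times\xi|)$. If $k_1=0$, this is $\lesssim_1\nu\la\xi\ra^2\lesssim GD$. If $t\le T$, then $|\xi_1\times\xi|\lesssim_1|\xi|+Th$, so
\[
\rho|\xi_1\times\xi|\lesssim_1G+TG^{1/2}\lesssim T^{1/2}G.
\]
The symbol is then $\lesssim_1\nu T^{3/2}G^2$. Both cases are covered by \eqref{neg}.

\medskip\noindent\emph{Step 6. Conclusion.}
Subtracting the corrections $\mathcal C$ from $\frac12\|Z\|^2$ gives an energy $\mathcal E\approx\|Z\|^2$ on each of the two time intervals. We have $\nu^{1/2}\le\nu|\xi|^2+\kappa^2$ unless $k=0$ and $|\xi|\le\nu^{-1/4}$. Thus \eqref{en0} yields
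\[
\frac d{dt}\mathcal E\le C\delta\big(\la t\ra^{-2}+\nu T^2\one_{t\le T}\big)\mathcal E+\nu^{1/2}\|\one_{k=0,\,|\xi|\le\nu^{-1/4}}Z\|^2.
\]
Since $\delta\nu T^3\to0$, Gronwall's inequality proves \eqref{en}.
\end{proof}

\subsection{Decay of the nonzero modes}

\begin{pro}\label{decay}
Let $\mathcal M(t)=\sup_{\tau\le t}\|X(\tau)\|_{H^n}$. For a large constant $C_1$ and $t\ge2C_1\nu^{-1/3}$,
\begin{equation}\label{dec}
\|X_{\neq}(t)\|\lesssim(e^{-c\nu t^3}+t^{2-n})\mathcal M(t).
\end{equation}
For $t\ge T$ we have $\|X_{\neq}(t)\|_{H^{S+1}}\lesssim t^{-23}\mathcal M(t)$.
\end{pro}

\begin{proof}
Use \eqref{F}, the skew-symmetry of $J$ and of $U\cdot\nabla_L$, and the identity $\mathbf g\cdot\wh X=-k\wh\theta/\sigma$. The nonlinear pressure contributes at most $C\|\p_x(U\otimes U)\|\|X_{\neq}\|$. Therefore
\[
\frac12\frac d{dt}\|X_{\neq}\|^2+\nu\|\nabla_LX_{\neq}\|^2\lesssim\|\kappa^{1/2}\wh X\|^2+\ep\|X_{\neq}\|^2+\ep\|\p_xX\|\|X_{\neq}\|.
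\]
On $|\zeta|\le t/2$ we have $|\xi|\ge|k|t/2$, so $\kappa\le2/t$. The part of $X$ with $|\zeta|>t/2$ is $O(t^{-n}\mathcal M)$ in $L^2$ and $O(t^{1-n}\mathcal M)$ in $H^1$. For $t\ge C_1\nu^{-1/3}$ we have $t^{-1}+\ep\ll\nu t^2$, and we obtain
\[
\frac d{dt}\|X_{\neq}\|^2+c\nu t^2\|X_{\neq}\|^2\lesssim t^{2-2n}\mathcal M^2.
\]
Integration from $t/2$ to $t$ gives \eqref{dec}. For $t\ge T$ the exponential is at most $t^{-n}$. Interpolation with $H^n$ gives the last bound, since $n-S-1=25$.
\end{proof}

\subsection{Estimates on the zero modes}

\begin{pro}\label{zero}
On $[0,t_*]$ we have $\sup_\xi\la\xi\ra^S|\wh{X_0}(t,\xi)|\lesssim\ep$. If $t_*=\infty$, then $\wh{X_0}(t,\xi)\to0$ for almost every $\xi$.
\end{pro}

\begin{proof}
Choose $p<2$ with $1/p<\gamma$. For $k=0$, regard $\xi$ as an element of $\R^2$ and put $F_j=e^{-it\lambda_j}a_j$. Then
\begin{equation}\label{z}
(\p_t+\nu|\xi|^2)F_j=\sum_{j_1=\pm}\sum_{j_2}\int c\,e^{-it\Phi}F_{j_1}(\xi_1)F_{j_2}(\xi_2)\,d\xi_1+\mathcal R_j,
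\end{equation}
where $\xi_2=\xi-\xi_1$ and $\Phi=\lambda_j(\xi)-\lambda_{j_1}(\xi_1)-\lambda_{j_2}(\xi_2)$. Only the waves have a velocity in the $(y,z)$ plane, which explains the restriction $j_1=\pm$. By \eqref{eig}, $|c|\lesssim|\xi_1\times\xi_2|/|\xi_1|$. The force $\mathcal R$ comes from the nonzero modes, and we extend it by zero after $t_*$. It satisfies
\[
\la\xi\ra^S\|\mathcal R(\cdot,\xi)\|_{L^1_t}\lesssim\int_0^{t_*}\|X_{\neq}\|_{H^{S+1}}^2dt\lesssim\ep^2T\ll\ep.
\]

We solve \eqref{z} in the norm $\sup_{j,\xi}\la\xi\ra^S\|F_j(\cdot,\xi)\|_{\nu|\xi|^2}$. Let $\Lambda=\max(|\xi_1|,|\xi_2|)$ and $\Lambda_-=\min(|\xi_1|,|\xi_2|)$. By Lemma \ref{young}, the bilinear Duhamel operator has norm at most
\begin{equation}\label{schur}
C\nu^{-1/p}\sup_\xi\int|c|\,\Lambda^{-2/p}|\Phi|^{1/p-1}\la\Lambda_-\ra^{-S}d\xi_1 .
\end{equation}

Fix $\xi\ne0$. Off the line $\R\xi$, the polar angles $\phi_1,\phi_2$ of $\xi_1,\xi_2$ determine $\xi_1$. The Jacobian of $\xi_1\mapsto(\phi_1,\phi_2)$ is $|\xi_1\times\xi_2||\xi_1|^{-2}|\xi_2|^{-2}$. Hence
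\[
|c|\,d\xi_1\lesssim|\xi_1||\xi_2|^2\,d\phi_1d\phi_2.
\]
The quadratic form in \eqref{omega} has distinct positive eigenvalues, so $\omega(\phi)$ has only nondegenerate critical points. Since $1-1/p<\frac12$ and $j_1=\pm$, it follows that $\int|\Phi|^{1/p-1}d\phi_1\lesssim1$, uniformly in $\xi$ and $\phi_2$.

On the region $\Lambda_-\approx2^i$ we have $\Lambda\approx\max(2^i,|\xi|)$. If $|\xi_1|\le|\xi_2|$, then $|\xi_1||\xi_2|^2\approx2^i\Lambda^2$, and $\phi_2$ lies in an arc of length $O(2^i/\Lambda)$. Otherwise $|\xi_1||\xi_2|^2\approx2^{2i}\Lambda$. In both cases the region contributes at most
\[
C2^{2i}\Lambda^{1-2/p}\la2^i\ra^{-S}\lesssim2^{(3-2/p)i}\la2^i\ra^{-S}
\]
to the integral. This is summable over $i\in\mathbb Z$, so \eqref{schur} is $O(\nu^{-1/p})$.

As $\ep\nu^{-1/p}\to0$, the contraction principle gives a solution of \eqref{z} of norm $O(\ep)$. On $[0,t_*]$ it agrees with the given solution, by uniqueness in $L^\infty_tH^2$ for the forced parabolic system. Finally, a function with finite $\|\cdot\|_\mu$ norm tends to zero.
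\end{proof}

\begin{proof}[Proof of Proposition \ref{boot} and Theorem \ref{T2}]
For $t\le\nu^{-1/2}$, \eqref{en} gives $\|Z\|\lesssim\ep$ with a constant independent of $C_0$. This improves \eqref{b1}.

We have $\rho|\wh Q|\lesssim\la\xi\ra(|\wh X|+|a^\flat|)$ and $\|a^\flat\|_{H^{S-2}}\lesssim\|X\|_{H^{S-2}}\lesssim C_0\ep$. Since $n+1-(S-2)=29$, the norm in the integrand of \eqref{en} is $O(C_0\ep\nu^{-29/4})$. For $t\ge\nu^{-1/2}$ this gives
\[
\|Z(t)\|^2\lesssim\ep^2+C_0^2\nu^{1/2}t^{30}\ep^2.
\]
Thus $\mathcal M(t)\lesssim\ep t^{15}$ for all $t\ge T$, and Proposition \ref{decay} gives $\|X_{\neq}\|_{H^{S+1}}\lesssim\ep t^{-8}$. Proposition \ref{zero} gives $\|X_0\|_{H^{S-2}}\lesssim\ep$. This improves \eqref{b2}.

A continuity argument, first on $[0,T]$ and then on $[T,\infty)$, gives global existence and the uniform bound. Convergence to zero follows from \eqref{b2}, Proposition \ref{zero} and dominated convergence. Part (2) follows from Lemma \ref{low}, \eqref{dec} and \eqref{b2}.
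\end{proof}

\section{The nonlinear instability}\label{S5}

In this section $T$, $\ep$, $A$ and $B$ have new meanings. Fix a small $\alpha=\alpha(f,N,\gamma)>0$, then a large $L_0=L_0(f,N,d)$, and then a large $s$. Define $T$ by $\nu=T^{-3-6\alpha}$, and set
\[
K=T^{1+\alpha},\qquad Y=T^{4\alpha},\qquad R=T^{\alpha/8},\qquad L=L_0\log T,\qquad\ep^2T^3=2f^2L.
\]
We write $O^*(\cdot)$ for a bound that loses a factor $T^{C\alpha}$, with $C$ independent of $\alpha,L_0,s$. Let $\|F\|_{\mathbb A}=\|\wh F\|_{L^1}$.

Regard $\omega$ in \eqref{omega} as a function of the slope $\mu=m/l$. Then
\begin{equation}\label{mustar}
\omega(\mu)^2=f^2+\frac{2f(\mu-\mu_*)}{1+\mu^2},\qquad\mu_*=\frac{f^2-N^2}{2f}.
\end{equation}
In particular $\omega(\mu_*)=f$ and $\omega'(\mu_*)>0$. Let $c_1\in\R$ and $c_2>0$ be the constants of Lemma \ref{hill}. Choose $\mu_K$ near $\mu_*$ with $\omega(\mu_K)=f-c_1L/T$, and put $\zeta_K=(0,K,\mu_KK)$.

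\subsection{The initial data and the low frequencies}

Let $\mathcal X(t)$ be a nonzero real solution of $\dot{\mathcal X}=\mathcal L\mathcal X$ at $\zeta=(1,0,0)$, with values in $\mathbb W_\xi$. By \eqref{diag}, $|\mathcal X(t)|\approx|\mathcal X(0)|$. Its components satisfy $u=tw$ and $\theta=O(\la t\ra^{-1})$. By \eqref{press}, the terms $-w$ and $-\p_xp$ in the equation for $u$ cancel up to $O(\la t\ra^{-2})$. So $\dot u=fv+O(\la t\ra^{-2})$ and $\dot v=-fu$, and we can normalize $\mathcal X$ so that
\[
\tfrac12(v+iu)=c_0e^{ift}+O(\la t\ra^{-1}),\qquad|c_0|=1.
\]

Fix a real Schwartz function $\chi$ on $\R^2$, with spectrum in the unit ball and $|\chi|\le\chi(0)=1$. Put $\chi_Y=\chi(y/Y,z/Y)$. Let $\Pi$ be the Fourier multiplier that projects orthogonally onto $\mathbb W_\zeta$. We take
\begin{equation}\label{data}
X_{\rm in}=\ep\,\Pi\big(\mathcal X(0)\chi_Y\cos x\big)+2\beta\operatorname{Re}\Pi\big(\mathcal X_1\chi\,e^{iK(y+\mu_Kz)}\big),\qquad\beta=K^{-s-d}T^{-2}.
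\end{equation}
The unit vector $\mathcal X_1\in\mathbb W_{\zeta_K}\otimes\mathbb C$ is chosen in Section \ref{S53}. For small $\alpha$,
\[
\|X_{\rm in}\|_{W^{s+d,1}}\lesssim\ep Y^2+T^{-2}\ll\nu^\gamma.
\]
Suppose that the conclusion of Theorem \ref{T3} fails for these data. Since $T\le\nu^{-1/3}$, the solution then exists on $[0,T]$ and
\begin{equation}\label{contra}
\sup_{t\le T}\|X(t)\|_{H^s}\le1.
\end{equation}

Let $X^L$ be the linear viscous solution arising from the first term of \eqref{data}. On its spectrum, the matrix of the system for $a$ differs from its value at $\zeta=(\pm1,0,0)$ by $O(Y^{-1}\la t\ra^{-1})$. Also $\nu T^3=T^{-6\alpha}$. By \eqref{prop} and the evenness of $\mathcal L$,
\begin{equation}\label{XL}
\|X^L-\ep\mathcal X(t)\chi_Y\cos x\|_{\mathbb A}\lesssim\ep T^{-3\alpha}.
\end{equation}
Let $X^a$ and $Q^a$ be the parts of $X$ and $Q$ with $|\zeta|\le R$.

\begin{lem}\label{pump}
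On $[0,T]$, in $L^2$ and in $\mathbb A$,
\[
X^a-X^L,\ Q^a=O^*(\ep^2T),\qquad w^a_{\neq},\ \theta^a_{\neq},\ (\p_t\mp if)P^a_\pm=O^*(\ep\la t\ra^{-1}).
\]
Moreover $\|X_0^a\|_{\mathbb A}\lesssim\ep^2T/Y$.
\end{lem}

\begin{proof}
By \eqref{contra}, all terms containing $X-X^a$ are $O(T^{-100})$ when $s$ is large. Assume as a bootstrap hypothesis that $\|X^a-X^L\|\le\ep$. Then $X^a=O^*(\ep)$, and $w_{\neq}^a=O^*(\ep\la t\ra^{-1})$ by \eqref{wtheta}. The zero modes have a force $O^*(\ep^2)$, so
\[
X_0^a=O^*(\ep^2T),\qquad\p_t\theta_0^a+\sigma w_0^a=O^*(\ep^2).
\]

For the nonzero modes, every nonlinear term is $O^*(\ep^2)$ except $tw^a_0\p_xX^a$. Let $a$ be the coordinates of $X^a_{\neq}$, and let $\mathsf A_\nu$ be the matrix of their linear viscous system. For $k=k'\ne0$ and $|\zeta|,|\zeta'|\le R$, both $\mathsf A_\nu$ and functions of order zero change by $O^*(\la t\ra^{-1})$ between $\xi$ and $\xi'$. Thus on $|\zeta|\le R$,
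\[
\p_ta=\mathsf A_\nu a+t\,\wh{w_0^a}*(ika)+O^*(\ep^2).
\]
Put $\tilde a=a+\sigma^{-1}t\,\wh{\theta_0^a}*(ika)$. Then
\[
\p_t\tilde a=\mathsf A_\nu\tilde a+O^*(\ep^2+\ep^3T+\ep^5T^4)=\mathsf A_\nu\tilde a+O^*(\ep^2),\qquad \tilde a-a=O^*(\ep^3T^2).
\]
By \eqref{prop}, $X^a-X^L=O^*(\ep^2T)$, which closes the bootstrap.

The data have $q=0$, so $Q(0)=O^*(\ep^2)$. The right side of \eqref{Qeq} is $O^*(\nu T^3\ep^2)$. The $L^2$ estimate for \eqref{Qeq} therefore gives $Q=O^*(\ep^2T)$. The bounds on $\theta^a_{\neq}$ and $P_\pm^a$ follow from \eqref{wtheta}, \eqref{press} and \eqref{P}, because $\ep^2T^2+\nu T^2=O^*(T^{-1})$.

Finally, the zero modes of $X^L\otimes X^L$ have frequency $O(1/Y)$. The force on $X_0^a$ thus has $\mathbb A$ norm $O(\ep^2/Y)+O^*(\ep^3T)$, which gives the last bound.
\end{proof}

\subsection{The equation near the frequency $\zeta_K$}

Let
\[
\|F\|_{\mathcal H}=\|e^{-|\zeta-\zeta_K|/R}\wh F\|,\qquad\tilde q=\frac Q{iK},\qquad\mathfrak n=\|X\|_{\mathcal H}+T^{1/2+\alpha}\|\tilde q\|_{\mathcal H}.
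\]
We write $F_1\equiv F_2$ if
\[
\|F_1-F_2\|_{\mathcal H}\lesssim e(t)\,\mathfrak n+\mathfrak e,\qquad e(t)=T^{-1-\alpha/2}+T^{-1/3}\la t\ra^{-1},\quad\mathfrak e=T^C(KR)^{-s},
\]
with $C$ independent of $s$. Note that $\int_0^Te\lesssim T^{-\alpha/2}$. We use three observations.
\begin{itemize}
\item Multiplication by a function with spectrum in $|\zeta|\le R$ is bounded on $\mathcal H$ by a constant times its $\mathbb A$ norm.
\item The weight is at most $e^{-R}$ outside the ball $|\zeta-\zeta_K|\le R^2$. By \eqref{contra}, the functions below are bounded by powers of $T$. Multipliers may therefore be changed outside this ball, with an error $O(\mathfrak e)$.
\item A product of two factors with frequencies above $R$ contributes $O(\mathfrak e)$, by \eqref{contra}: near $\zeta_K$, one factor has frequency at least $K/4$. A product of two factors with frequencies below $R$ also contributes $O(\mathfrak e)$.
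\end{itemize}
Modulo $\equiv$, the equations may thus be linearized at $X^a$.

From here on $u^a,v^a$ denote the nonzero modes of these components. Set
\[
\mathsf D=\p_t+iKv^a,\qquad\mu=\frac{\p_z^L}{iK},\qquad g=\frac{\p_z^Lu^a}f,\qquad\varpi=\p_yw-\p_z^Lv,\qquad\psi=-\frac{\sigma\varpi}{iK}.
\]
The vorticity $\varpi$ obeys
\[
\mathcal D\varpi=\p_yb+f\p_z^Lu+\p_xv+\p_z^Lu\,\p_xv-\p_yu\,\p_xw+\varpi\,\p_xu .
\]
Together with \eqref{P}, \eqref{Q} and \eqref{Qeq}, this gives
\begin{equation}\label{red}
\begin{gathered}
v\equiv-\mu w,\qquad\mathsf D\theta\equiv-\sigma w,\qquad\sigma u\equiv(1+f\mu+fg)\theta-\tilde q,\qquad T^{1/2+\alpha}\mathsf D\tilde q\equiv0,\\
\psi\equiv(1+\mu^2)\mathsf D\theta,\qquad
\mathsf D\psi\equiv\frac{(\p_z^L)^2v^a}{iK}\,\mathsf D\theta-\sigma^2\theta-\sigma(1+f\mu)u .
\end{gathered}
\end{equation}
By Lemma \ref{pump}, the discarded terms have the following operator norms, all $O(e(t))$.
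\begin{itemize}
\item Replacing $\p_y/K$ by $i$ and $\p_x/K$ by $0$, and dropping $\p_xp$, costs $O(R^2/K)$.
\item Viscosity costs $O(\nu K^2)=O(T^{-1-4\alpha})$.
\item Transport by $X_0^a$ costs $O(K\ep^2T/Y)=O(LT^{-1-3\alpha})$.
\item Transport by $w^a_{\neq}$ costs $O^*(\ep K\la t\ra^{-1})$.
\item In the equation for $T^{1/2+\alpha}\tilde q$, the term $U\cdot\nabla_LQ^a$ costs $O^*(T^{-3/2})$. The viscous source costs $O(T^{1/2+\alpha}\nu T^2K\ep)=O(L^{1/2}T^{-1-4\alpha})$.
\item All other discarded terms are $O^*(\ep)$.
\end{itemize}
In the third relation of \eqref{red} we used that the leading part of the linearization of $\curl_LU\cdot\nabla_Lb$ is $\p_z^Lu^a\,\p_y(b-u)=\sigma fg\,\p_y\theta$.

We next remove the transport. Let $\Gamma=\exp(-iKu^a/f)$, which is $1+O(\ep K)$ as an operator on $\mathcal H$. By Lemma \ref{pump},
\[
\Gamma^{-1}\mathsf D\Gamma=\p_t+O^*(\ep K\la t\ra^{-1}),\qquad\Gamma^{-1}\mu\Gamma=\mu-g.
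\]
After this conjugation, replace $\mu$ by the multiplier equal to $\mu_K-kt/K$ for $|k|\le R^2$ and to $\mu_K$ otherwise. Then $\|\mu-\mu_*\|\lesssim\vartheta:=T^{-3\alpha/4}$. Define
\[
\mathsf V=\Big(\Gamma^{-1}\theta-\frac{1+f\mu}{\sigma^2+(1+f\mu)^2}\,\Gamma^{-1}\tilde q,\ \ \Gamma^{-1}\psi\Big),\qquad\mathsf q=T^{1/2+\alpha}\Gamma^{-1}\tilde q.
\]
Since $\|g\|_{\mathbb A}\lesssim\ep T$, we have $g\tilde q\equiv0$. So \eqref{red} becomes
\begin{equation}\label{V}
\p_t\mathsf q\equiv0,\qquad\p_t\mathsf V\equiv\mathcal A\mathsf V,
\end{equation}
where
\[
\mathcal A=\begin{pmatrix}0&(1+(\mu-g)^2)^{-1}\\[2pt]
-\sigma^2-(1+f\mu-fg)(1+f\mu)&\ (iK)^{-1}\big((\p_z^L)^2v^a\big)(1+(\mu-g)^2)^{-1}\end{pmatrix}.
\]
Up to $O(\mathfrak e)$, we have $\mathfrak n\approx\|(\mathsf V,\mathsf q)\|_{\mathcal H}$ and $\|\mathsf V\|_{\mathcal H}\lesssim\|X\|_{\mathcal H}$.

\subsection{Averaging and growth}\label{S53}

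\emph{First averaging.} By \eqref{Ppm}, $g=g_+e^{ift}+g_-e^{-ift}$ with $g_-=\overline{g_+}$. Lemma \ref{pump} and \eqref{XL} give, in $\mathbb A$,
\begin{equation}\label{gplus}
\p_tg_+=O^*(\ep),\qquad g_+=-ic_0f^{-1}\ep t\,\chi_Y\sin x+O(\ep T^{1-3\alpha}).
\end{equation}
Let $\mathsf M(g)=\mathsf M_0+g\mathsf M_1+g^2\mathsf M_2+\cdots$ be the numerical matrix obtained from $\mathcal A$ by putting $\mu=\mu_*$ and deleting the lower right entry. Expanding $\mathcal A$ in $(g,v^a)$ gives
\[
\mathcal A=\mathcal A_0+\mathcal A_1+g^2\mathsf M_2+O(\ep^2T^2\vartheta),\qquad\mathcal A_1=\sum_\pm e^{\pm ift}\mathcal A_\pm .
\]
Here $\mathcal A_0=\mathsf M_0+O(\vartheta)$ is a function of $\mu$. Also $\mathcal A_\pm=g_\pm\mathsf M_1+O(\ep T\vartheta)$ and $\p_t\mathcal A_\pm=O(e(t))$.

The eigenvalues of $\mathsf M_0$ are $\pm if$, so those of $\operatorname{ad}\mathsf M_0$ are $0,\pm2if$. By a Neumann series, we can solve $(\pm if-\operatorname{ad}\mathcal A_0)\mathcal C_\pm=\mathcal A_\pm$ among bounded operators on $\mathcal H$ and on $L^2$. Moreover
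\[
\mathcal C_\pm=g_\pm(\pm if-\operatorname{ad}\mathsf M_0)^{-1}\mathsf M_1+O(\ep T\vartheta).
\]
Put $\mathcal C=\sum_\pm e^{\pm ift}\mathcal C_\pm$ and $\mathsf V=(1+\mathcal C)\mathsf V'$. Then
\[
\p_t\mathsf V'\equiv(\mathcal A_0+\mathcal A_1\mathcal C+g^2\mathsf M_2)\mathsf V'.
\]
Up to $O(\ep^2T^2\vartheta)=O(e(t))$, the quadratic terms are those that the same procedure gives for the ordinary differential equation $\dot{\mathsf V}=\mathsf M(g)\mathsf V$.

On the $k$-th mode, $\mathcal A_0$ has eigenvalues $\pm i\omega_k$, where $\omega_k=\omega(\mu_K-kt/K)$ for $|k|\le R^2$. Normalize its eigenvectors to have first component one, and write the coordinates of $\mathsf V'$ as $Ae^{ift}$ and $Be^{-ift}$. The eigenvectors are within $O(\vartheta)$ of those of $\mathsf M_0$, and their time derivatives are $O(R^2/K)$. By Lemma \ref{hill},
\begin{equation}\label{AB}
\begin{aligned}
\p_tA&\equiv\phantom{-}i\big((\omega_k-f+c_1|g_+|^2)A+c_2g_+^2B\big)+\cdots,\\
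\p_tB&\equiv-i\big((\omega_k-f+c_1|g_+|^2)B+c_2g_-^2A\big)+\cdots.
\end{aligned}
\end{equation}
The dots stand for finitely many terms quadratic in $g_\pm$ that carry a factor $e^{2ijft}$ with $j\ne0$. We may replace $g_+$ by its leading term in \eqref{gplus}.

\medskip\noindent\emph{Second averaging.} Each quadratic term now couples a mode $k'$ to a mode $k\in\{k',k'\pm2\}$. Its coefficient is a constant multiple of $\ep^2t^2\chi_Y^2e^{2ijft}$. We need only consider $|k|,|k'|\le R^2$. Its phase $\Phi$ is the difference of the diagonal frequencies of the two components, shifted by $2jf$. We claim that for $t\ge T^{1-\alpha}$,
\begin{equation}\label{gap}
|\Phi|\ge T^{-C\alpha},
\end{equation}
except for two kinds of terms with $j=0$: the diagonal terms with $k=k'$, and the coupling of $A$ and $B$ at $k=k'=0$.

If $j\ne0$, then $|\Phi|\ge f$. For a diagonal term with $j=0$ and $k\ne k'$, we have $|\omega_k-\omega_{k'}|\gtrsim t/K$. For the coupling of $A$ and $B$, the phase is $\pm(\omega_k+\omega_{k'}-2f)$. If $k+k'\ne0$, its modulus is $\gtrsim t/K$ by Taylor's formula, since $|k|+|k'|\lesssim|k+k'|$. In the remaining case $k=-k'=\pm1$ it equals, up to sign,
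\[
\omega(\mu_*+t/K)+\omega(\mu_*-t/K)-2f+O(L/T).
\]
The analytic function $\tau\mapsto\omega(\mu_*+\tau)+\omega(\mu_*-\tau)-2f$ is not identically zero. Otherwise, taking the difference of squares would show that $\omega$ is rational, whereas $\omega^2$ has simple poles by \eqref{mustar}. This function therefore vanishes to finite order at zero, and \eqref{gap} follows.

For $t\le2T^{1-\alpha}$ the quadratic terms are $O(e(t))$. For later times we remove each term satisfying \eqref{gap}, by adding to the unknown that term divided by $\pm i\Phi$, with a smooth cutoff in time. This changes the unknown by an operator of norm $O^*(T^{-1})$. Since $\p_t\Phi=O(R^2/K)$, the errors are $O^*(T^{-2})$.

We keep the names $A,B$, and multiply them by constant phases to remove the factor $-c_0^2$. Put
\[
\mathcal I=(t/T)^2\chi_Y^2,\qquad\mathsf N(\mathcal I)=i\begin{pmatrix}c_1(\mathcal I-1)&c_2\mathcal I\\-c_2\mathcal I&-c_1(\mathcal I-1)\end{pmatrix}.
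\]
The average in $x$ of the leading term of $|g_+|^2$ is $L\mathcal I/T$, and $\omega_0-f=-c_1L/T$. We have thus reached the system
\begin{equation}\label{eff}
\begin{aligned}
\p_t(A,B)^{\mathrm T}&\equiv\frac LT\,\mathsf N(\mathcal I)\,(A,B)^{\mathrm T}&&(k=0),\\
\p_t(A,B)&\equiv i\Big(\omega_k-f+\frac{c_1L}T\mathcal I\Big)(A,-B)&&(k\ne0),\\
\p_t\mathsf q&\equiv0.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathsf U$ be $(A,B,\mathsf q)$ multiplied in Fourier space by $e^{-|\zeta-\zeta_K|/R}$. Since $\chi_Y^2$ has frequencies $O(1/Y)$, conjugation by this weight changes the operator in \eqref{eff} by $O(L/(TY))$. So $\mathsf U$ solves \eqref{eff} with an error $O(e(t)\|\mathsf U\|+\mathfrak e)$ in $L^2$.

Let $\mathcal G(t,t')$ be the propagator of \eqref{eff} without errors. It is unitary on $\mathsf q$ and on the modes $k\ne0$. For $k=0$ it acts pointwise in $(y,z)$. Apply Lemma \ref{slow} with $\iota=\alpha/(50L_0)$, so that $e^{5\iota L}=T^{\alpha/10}\ll R$. It gives
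\begin{equation}\label{up}
\|\mathcal G(t,t')\|\lesssim e^{L(\Lambda(t/T)-\Lambda(t'/T)+\iota)}.
\end{equation}

The components $(\theta,w)$ are coordinates on $\mathbb W_{\zeta_K}$, uniformly in $K$. We can therefore choose $\mathcal X_1$ in \eqref{data} so that
\[
\mathsf U(0)=\beta\big(\chi e^{iK(y+\mu_Kz)}(\mathsf v,0)+O_{L^2}(R^{-1})\big),
\]
where $|\mathsf v|\approx1$ and $\mathsf v$ is a multiple of the vector in Lemma \ref{slow}(2). Here we used that $Q(0)$ is purely quadratic, so that $\|\mathsf q(0)\|_{\mathcal H}=O^*(\beta/T)+O(\mathfrak e)$. We also took $s$ so large that $T\mathfrak e\le\beta/R$.

We have $e^{\iota L}\int_0^Te\ll1$. Duhamel's formula, \eqref{up} and Gronwall's inequality give
\[
\big\|\mathsf U(T)-\beta\,\mathcal G(T,0)\big[\chi e^{iK(y+\mu_Kz)}(\mathsf v,0)\big]\big\|\lesssim\beta R^{-1}e^{L(\Lambda(1)+2\iota)}.
\]
Since $|1-\chi_Y^2|\lesssim|(y,z)|/Y$, replacing $\chi_Y$ by $1$ in the main term makes an error $O(\beta LY^{-1}e^{L(\Lambda(1)+2\iota)})$, again by Duhamel's formula. Both errors are much smaller than the lower bound of Lemma \ref{slow}(2). Hence
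\[
\|X(T)\|_{\mathcal H}+\mathfrak e\gtrsim\beta e^{L(\Lambda(1)-3\iota)}\ge K^{-s-d}\,T^{L_0\Lambda(1)-3}.
\]
On the other hand, \eqref{contra} gives $\|X(T)\|_{\mathcal H}+\mathfrak e\lesssim K^{-s}$. If $L_0\Lambda(1)\ge2d+4$, this is a contradiction for small $\nu$.
\end{proof}

\appendix
\section{Two facts about ordinary differential equations}\label{SA}

\begin{lem}\label{hill}
Let $g=g_+e^{ift}+\overline{g_+}e^{-ift}$ with a small constant $g_+$, and let $M=1+\mu_*^2$. The second-order averaged form of $\dot{\mathsf V}=\mathsf M(g)\mathsf V$ is
\[
\dot A=i(c_1|g_+|^2A+c_2g_+^2B),\qquad\dot B=-i(c_1|g_+|^2B+c_2\overline{g_+}^{\,2}A),
\]
where
\[
c_1=\frac{2N^2-4f^2-2/3}{2fM^2},\qquad c_2=\frac{N^2-1}{2fM^2}>0 .
\]
\end{lem}

\begin{proof}
The map over one period $2\pi/f$ is the identity at $g=0$ and has no term linear in $g$. Its quadratic term is $2\pi/f$ times the averaged matrix. That matrix is therefore unchanged by periodic changes of variables of the form $I+O(g)$, and we may compute it in convenient variables.

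With $\mathsf m=1+(\mu_*-g)^2$, the system reads
\[
\frac d{dt}(\mathsf m\dot\theta)+\big(f^2M-f(1+f\mu_*)g\big)\theta=0.
\]
Since $\ddot g=-f^2g$, the function $\phi=\mathsf m^{1/2}\theta$ solves $\ddot\phi+(f^2-fg/\mathsf m-\dot g^2/\mathsf m^2)\phi=0$. Thus
\[
\ddot\phi+\Big(f^2-\frac{fg}M-\frac{2f\mu_*g^2+\dot g^2}{M^2}+O(|g_+|^3)\Big)\phi=0 .
\]
The first correction to $Ae^{ift}+Be^{-ift}$ is
\[
\frac1{fM}\Big(\overline{g_+}A+g_+B-\frac13g_+Ae^{2ift}-\frac13\overline{g_+}Be^{-2ift}\Big).
\]
At second order, the coefficient of $e^{ift}$ gives
\[
2ifM^2\dot A=\Big(\frac23+4f\mu_*+2f^2\Big)|g_+|^2A+(1+2f\mu_*-f^2)g_+^2B.
\]
Now insert $2f\mu_*=f^2-N^2$. The equation for $B$ follows by conjugation.
\end{proof}

The eigenvalues of $\mathsf N(\mathcal I)$ are $\pm(c_2^2\mathcal I^2-c_1^2(1-\mathcal I)^2)^{1/2}$. Let $\lambda(\mathcal I)$ be the larger of their real parts. It is continuous and nondecreasing on $[0,1]$, and $\lambda(1)=c_2>0$. Put $\Lambda(\tau)=\int_0^\tau\lambda(\tau'^2)\,d\tau'$, so that $\Lambda(1)>0$.

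\begin{lem}\label{slow}
For $a\in[0,1]$, let $\mathsf G_a$ be the propagator of $d\mathsf v/d\tau=L\,\mathsf N(a\tau^2)\mathsf v$ on $[0,1]$. For each $\iota>0$ and all large $L$, the following hold with constants independent of $a$ and $L$.

$(1)$ $|\mathsf G_a(\tau,\tau')|\lesssim e^{L(\Lambda(\tau)-\Lambda(\tau')+\iota)}$ for $\tau'\le\tau$.

$(2)$ There is a unit vector $\mathsf v$ with $|\mathsf G_1(1,0)\mathsf v|\gtrsim e^{L(\Lambda(1)-3\iota)}$.
\end{lem}

\begin{proof}
Cover $[0,1]$ by finitely many intervals, on each of which one inner product satisfies $\operatorname{Re}\la\mathsf N(\mathcal I)\mathsf v,\mathsf v\ra\le(\lambda(\mathcal I)+\iota)\la\mathsf v,\mathsf v\ra$. The monotone path $a\tau^2$ changes intervals a bounded number of times, and $\lambda(a\tau^2)\le\lambda(\tau^2)$. This proves (1).

Choose $\tau_1<1$ with $\lambda(\tau_1^2)>0$ and $\Lambda(\tau_1)\le\iota$. On $[\tau_1,1]$ the eigenvalues are real and separated. In a smooth eigenbasis the matrix of the system is $L\operatorname{diag}(\lambda,-\lambda)+O(1)$. For large $L$, the cone where the first coordinate dominates is invariant, and solutions in it grow by at least $ce^{L(\Lambda(1)-\iota)}$. Since $\mathsf N$ is traceless, $\mathsf G_1(\tau_1,0)$ and its inverse have the same norm, which is $O(e^{2\iota L})$ by (1). Continuing a solution in the cone back to $\tau=0$ proves (2).
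\end{proof}

\end{document}
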